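\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Kbar}{\overline K}
\DeclareMathOperator{\rank}{rank}
\newcommand{\legendre}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Elliptic curves with prescribed small rank]{A short descent for elliptic curves of prescribed small rank over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zywina showed that each of the integers $0,1,2,3,4$ is the rank of infinitely many elliptic curves over any given number field. We give a short proof. Like the original, it uses Kai's theorem on prime values of linear forms to specialize a family of curves with a $2$-isogeny. We choose the specialization so that one matrix of quadratic residue symbols is triangular, and this bounds both halves of the descent at once. Cassels' formula, Tamagawa numbers and Tate's algorithm are not needed.
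\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ with algebraic closure $\Kbar$. By the Mordell--Weil theorem, the $K$-points of an elliptic curve $E/K$ form a finitely generated abelian group, whose rank is called the \defi{rank} of $E$. Few integers are known to occur infinitely often as such a rank. The purpose of this paper is to give a simpler proof of the following theorem of Zywina \cite[Theorem~1.1]{Zyw26}.

\begin{thm} \label{T:main}
Let $K$ be a number field and let $r\in\{0,1,2,3,4\}$. The elliptic curves over $K$ of rank $r$ fall into infinitely many $\Kbar$-isomorphism classes.
\end{thm}

It is easy to write down families whose members have rank at least $r$, so the problem is to bound the rank from above. We do this for a large class of families with a point of order $2$ and split discriminant (Theorem~\ref{T:general}), by an argument that makes no reference to the other rational points of the family. It then remains to list five families in which the bound is attained.

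The proof has one deep input, the same as in \cite{Zyw26}: Kai's number field version \cite{Kai} of the Green--Tao--Ziegler theorem, which is a statement about prime values of linear forms. Apart from this we use the basic formulas of descent by $2$-isogeny and textbook algebraic number theory, namely Hilbert reciprocity, the Hilbert class field and the Chebotarev density theorem.

\subsection{Earlier results}

Rank $0$ is due to Mazur and Rubin \cite{MR10}. Koymans and Pagano combined $2$-descent with Kai's theorem in their work on Hilbert's tenth problem \cite{KP24}. Rank $1$ over every number field was then obtained by them \cite{KP25} and, independently, by Zywina \cite{Zyw25b}, who had already treated rank $2$ over $\QQ$ in \cite{Zyw25a}. Since \cite{Zyw26}, Savoie \cite{Sav26} has found infinitely many curves of ranks $4$ and $6$ over $\QQ(i)$, all with $j$-invariant $1728$, and Achenjang and Woo \cite{AW26} have found curves over $\QQ$ with infinitely many quadratic twists of rank $2$.

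As far as we know, \cite{Zyw26} contains the only previous proof of Theorem~\ref{T:main}, and we owe the strategy to it. One specializes a nonisotrivial family with a $2$-isogeny, uses Kai's theorem to control the bad primes, and forces multiplicative reduction at auxiliary primes in order to remove unwanted square classes.

What changes is the descent. Zywina determines the images of the descent maps over $K(T)$ and uses them to compute one Selmer group of the specialization. He gets the other from Cassels' formula \cite{Cas65}. That formula involves every place, so the proof also needs Tate's algorithm, the behaviour of Tamagawa numbers under isogeny \cite{DD15}, the local constancy of the local images, and hypotheses on all the singular fibers. None of these steps occurs below, and only two singular fibers are examined.

\subsection{Overview}

The idea is explained informally in \S\ref{S:ideas}. In \S\ref{S:background} we set up the descent and prove one local and one global lemma. The upper bound is stated in \S\ref{S:general} and proved in \S\ref{S:proof of general}. The five families are given in \S\ref{S:proof of main}.

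\subsection{Notation}

A \defi{prime} of $K$ is a finite place $v$. We write $v(\cdot)$ for its normalized valuation, or $v_\p(\cdot)$ when the prime is called $\p$. For a finite set $S$ of places that contains the infinite ones, $\OO_S$ is the ring of $S$-integers of $K$. Dimensions are over $\FF_2$. A \defi{cone} in $K_v^2$ is a subset stable under multiplication by $K_v^\times$.

For each place $v$, fix $0<\varepsilon_v\leq 1$ such that $1+z\in (K_v^\times)^2$ whenever $z\in K_v$ and $|z|_v<\varepsilon_v$. By Hensel's lemma, we can and do take $\varepsilon_v=1$ for the primes $v\nmid 2$.

The Hilbert symbol $(c,d)_v$ is $1$ if $cU^2+dV^2=W^2$ has a nonzero solution over $K_v$, and is $-1$ otherwise. It is a nondegenerate bilinear form on $K_v^\times/(K_v^\times)^2$. If $u$ is a unit at a prime $v\nmid 2$, then $(u,c)_v=\legendre{u}{v}^{v(c)}$, where $\legendre{u}{v}$ is the quadratic residue symbol. Hilbert reciprocity states that $\prod_v (c,d)_v=1$ for $c,d\in K^\times$. See \cite[V \S3 and VI \S8]{Neu99}.

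\section{Ideas and motivation} \label{S:ideas}

Nothing in this section is needed for the proofs. Descent by a $2$-isogeny $E\to E'$ expresses the rank through two groups of square classes, one for each curve. Ideally each group would be detected by its valuations at the few large bad primes supplied by Kai's theorem. Over a general number field, the units, the class group and the small bad primes stand in the way.

Our families have two kinds of multiplicative fibers. Close to the first kind in the $v$-adic topology, every class coming from $E$ is a square in $K_v$. Close to the second kind, the same is true for $E'$. We approach the first kind at a set $S$ containing all the troublesome places, and the second kind at a set of primes $Q$. Suppose that the residue symbols at $Q$ form a basis of the dual of the group of $S$-units modulo squares. Then a class supported on $S\cup Q$ is trivial as soon as it is a square throughout $S$, and also as soon as it is a square throughout $Q$. Thus a single condition takes care of both curves. This use of auxiliary primes is classical: it comes from Chevalley's algebraic proof of the second inequality of class field theory, cf.~\cite[\S9]{Tat67}. A related choice is made in \cite[\S5.2]{Zyw26}.

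So far the bound for each group is too large by one. To make it sharp, we move one of Kai's primes into $S$ and another into $Q$. We have no control over the residue symbol between these two primes. However, we can arrange that it lies below the diagonal of a triangular matrix, where its value does not matter. The primes $w$ and $\q_s$ used for this in \S\ref{SS:primes} are modelled on the two extra primes $\q_1,\q_2$ of \cite[\S5.2]{Zyw26}.

\section{Background on descent} \label{S:background}

\subsection{$2$-descent}

Let $F$ be a field of characteristic $0$. For $a,b\in F$, put
\[
a':=-2a \quad\text{and}\quad b':=a^2-4b.
\]
When $bb'\neq 0$, we have elliptic curves
\[
E\colon y^2=x^3+ax^2+bx \quad\text{and}\quad E'\colon y^2=x^3+a'x^2+b'x.
\]
Their roles are symmetric, because $(a'',b'')=(4a,16b)$. We use the following facts from \cite[\S X.4]{Sil09}. There are dual isogenies $\phi\colon E\to E'$ and $\hat\phi\colon E'\to E$, each with kernel $\{O,(0,0)\}$. There is a homomorphism
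\[
\delta\colon E(F)\to F^\times/(F^\times)^2
\]
with kernel $\hat\phi(E'(F))$ that sends $(0,0)$ to the class of $b$, and sends $(x,y)$ to the class of $x$ when $x\neq 0$. The same recipe for $E'$ gives a homomorphism, also written $\delta$, with kernel $\phi(E(F))$.

For $F=K$, this gives the usual formula
\begin{equation} \label{E:rank}
\rank E(K)=\dim\delta(E(K))+\dim\delta(E'(K))-2.
\end{equation}
Indeed, the ratio $|\mathrm{coker}|/|\mathrm{ker}|$ is multiplicative under composition. On $K$-points it equals $\tfrac12|\delta(E(K))|$ for $\hat\phi$, it equals $\tfrac12|\delta(E'(K))|$ for $\phi$, and it equals $2^{\rank E(K)}$ for $\hat\phi\circ\phi=[2]$.

\subsection{A local computation}

Part (i) of the next lemma is standard. Part (ii) is a variant of \cite[Lemma~3.3]{Zyw26} that holds at every place, including the infinite places and those dividing $2$.

\begin{lemma} \label{L:local}
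Let $v$ be a place of $K$ and let $E$ be as above with $F=K_v$.
\begin{enumerate}
\item[(i)] If $v$ is finite, $v(a)\geq 0$ and $v(b)=0$, then every class in $\delta(E(K_v))$ has even valuation.
\item[(ii)] Suppose that $|b'|_v<\varepsilon_v^3|a|_v^2$, and that $a'$ is a square or $(a',b')_v=-1$. Then $\delta(E(K_v))=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We must consider the class of $b$, and the class of $x$ for each $(x,y)\in E(K_v)$ with $x\neq 0$.

(i) If $v(x)>0$ then $2v(y)=v(x)$, and if $v(x)<0$ then $2v(y)=3v(x)$. So $v(x)$ is even, as is $v(b)$.

(ii) Put $c:=-a/2=a'/4$. Then
\[
y^2=x\big((x-c)^2-b'/4\big) \quad\text{and}\quad |b'/4|_v<\varepsilon_v^3|c|_v^2.
\]
In particular, $b=c^2-b'/4$ is a square. If $|x-c|_v\geq\varepsilon_v|c|_v$, then $|b'/4|_v<\varepsilon_v|x-c|_v^2$. In this case $(x-c)^2-b'/4$ is a nonzero square, and hence so is $x$. If instead $|x-c|_v<\varepsilon_v|c|_v$, then $x$ lies in the square class of $c$, which is that of $a'$. The relation $x(y/x)^2+b'(1/2)^2=(x-c)^2$ shows that $(a',b')_v=(x,b')_v=1$. By hypothesis $a'$ is then a square, and hence so is $x$.
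\end{proof}

\subsection{A criterion for squares}

Let $S$ be a finite set of places that contains the infinite places and the primes dividing $2$, and for which $\OO_S$ is a principal ideal domain. Let $Q$ be a finite set of primes disjoint from $S$. We call such a pair $(S,Q)$ \defi{balanced} if the map
\begin{equation} \label{E:balanced}
\OO_S^\times/(\OO_S^\times)^2\to\{\pm1\}^Q,\qquad u\mapsto\left(\legendre{u}{\q}\right)_{\q\in Q}
\end{equation}
is bijective.

\begin{lemma} \label{L:squares}
Let $(S,Q)$ be balanced, and let $c\in K^\times$ have even valuation at every prime outside $S\cup Q$. Then $c$ is a square in $K$ in each of the following cases:
\begin{enumerate}
\item[(i)] $c$ is a square in $K_\q$ for all $\q\in Q$;
\item[(ii)] $c$ is a square in $K_v$ for all $v\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Here $c$ has even valuation at every prime outside $S$. As $\OO_S$ is a principal ideal domain, $c$ is an $S$-unit times a square. This unit is a square because (\ref{E:balanced}) is injective.

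(ii) Let $\q\in Q$. Since (\ref{E:balanced}) is surjective, some $u\in\OO_S^\times$ is a nonresidue at $\q$ and a residue at the other primes of $Q$. Then $(u,c)_v=1$ for all $v\neq\q$, so reciprocity gives $(-1)^{v_\q(c)}=(u,c)_\q=1$. Thus $c$ again has even valuation at every prime outside $S$. The extension $K(\sqrt c)/K$ is therefore unramified outside $S$ and split at $S$, so it lies in the Hilbert class field. The Artin map from the class group onto its Galois group kills the primes in $S$. These primes generate the class group, and so $K(\sqrt c)=K$.
\end{proof}

\section{General theorem} \label{S:general}

Let $a,b\in K[X,Y]$ be homogeneous of degrees $2d$ and $4d$ for some $d\geq 1$, and put $a':=-2a$ and $b':=a^2-4b$. We make two assumptions.
\begin{enumerate}
\item[(a)] The forms $b$ and $b'$ are nonzero and are products of linear forms over $K$.
\item[(b)] The form $b$ has a zero $P\in\PP^1(K)$ with $a(P)\neq0$, such that $P$ has odd multiplicity or $a(P)$ is a square in $K$. The same holds with $(a',b')$ in place of $(a,b)$.
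\end{enumerate}
For instance, (b) holds if each of $b$ and $b'$ has a simple linear factor that does not divide $a$. This is the only case needed for Theorem~\ref{T:main}.

Let $k$ and $k'$ be the numbers of distinct zeros in $\PP^1(K)$ of $b$ and $b'$, respectively. Let $L_1,\dots,L_N$ be the linear factors of $bb'$, one for each zero. At a pair $(m,n)$ where $bb'$ does not vanish, the values $a(m,n)$ and $b(m,n)$ define curves $E_{m,n}$ and $E'_{m,n}$ as in \S\ref{S:background}.

\begin{thm} \label{T:general}
Assume \textup{(a)} and \textup{(b)}, and let $S_0$ be a finite set of places containing the infinite ones. There are a finite set of places $\Sigma\supseteq S_0$ and infinitely many pairwise nonproportional $(m,n)\in K^2$ such that
\begin{enumerate}
\item[(i)] $L_1(m,n),\dots,L_N(m,n)$ generate distinct nonzero prime ideals of $\OO_\Sigma$,
\item[(ii)] $\rank E_{m,n}(K)\leq k+k'-4$.
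\end{enumerate}
\end{thm}

\begin{remark}
If the generic member of the family has rank at least $k+k'-4$ over $K(T)$, then equality holds in (ii) with finitely many exceptions. This is because specialization in a nonisotrivial family is injective at all but finitely many points of $\PP^1(K)$ \cite[Theorem~C]{Sil83}. In this way one also recovers Zywina's axiomatic result \cite[Theorem~4.1]{Zyw26}. For a minimal model, his hypotheses imply (a), (b) and this bound on the generic rank, and his $r$ is $k+k'-4$. We will not use this remark.
\end{remark}

\section{Proof of Theorem~\ref{T:general}} \label{S:proof of general}

The two zeros in (b) are distinct, since $a$ vanishes at any common zero of $b$ and $b'$. After a linear change of variables, we may assume that the corresponding forms $L_i$ are $X$ for $b$ and $Y$ for $b'$.

\subsection{Local conditions}

\begin{lemma} \label{L:cones}
\hfill
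\begin{enumerate}
\item[(i)] For every place $v$, there is a nonempty open cone $U_v\subseteq K_v^2$ on which $bb'\neq0$ and $\delta(E_{m,n}(K_v))=1$.
\item[(ii)] For all but finitely many primes $v$, we have $\delta(E_{m,n}(K_v))=1$ whenever $v(m)=0$ and $v(n)=1$.
\end{enumerate}
The same statements hold for $E'_{m,n}$, with cones $U'_v$ in \textup{(i)}, and with $v(m)=1$ and $v(n)=0$ in \textup{(ii)}.
\end{lemma}
\begin{proof}
By symmetry it is enough to treat $E_{m,n}$. Write $b'=Y^\mu h$ with $\mu\geq1$ and $\beta:=h(1,0)\neq0$, and put $\alpha:=a'(1,0)\neq0$. By (b), $\mu$ is odd or $\alpha$ is a square in $K$. For $m,n\in K_v^\times$ and $t:=n/m$, we have
\[
a'(m,n)=m^{2d}a'(1,t)\quad\text{and}\quad b'(m,n)=m^{4d}t^\mu h(1,t).
\]
So if $t$ is small enough, the inequality in Lemma~\ref{L:local}(ii) holds, which forces $b(m,n)\neq0$, and these two values lie in the square classes of $\alpha$ and $\beta t^\mu$. For such $t$, the lemma gives $\delta(E_{m,n}(K_v))=1$ provided that
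\begin{equation} \label{E:condition}
\alpha\in(K_v^\times)^2\quad\text{or}\quad(\alpha,\beta t^\mu)_v=-1.
\end{equation}

If $\alpha$ is not a square in $K_v$, then $\mu$ is odd. By nondegeneracy of the Hilbert symbol, there is thus always a square class of $t$ on which (\ref{E:condition}) holds. A square class is open and has arbitrarily small elements, which proves (i).

For (ii), take a prime $v\nmid2$ at which $a$ and $h$ have integral coefficients and $\alpha$ and $\beta$ are units. Since $\varepsilon_v=1$, any $t$ with $v(t)=1$ is small enough. It satisfies (\ref{E:condition}) because $(\alpha,\beta t^\mu)_v=\legendre{\alpha}{v}^\mu$.
\end{proof}

We will satisfy the local conditions by means of Kai's theorem.

\begin{prop}[Kai] \label{P:Kai}
Let $L_1,\dots,L_N\in K[X,Y]$ be pairwise nonproportional linear forms. There is a finite set of places $\Sigma_0$, containing the infinite ones, with the following property. Let $\Sigma\supseteq\Sigma_0$ be finite. For $v\in\Sigma$, let $W_v\subseteq K_v^2$ be a nonempty open set, which is a cone if $v$ is infinite. Then there are infinitely many pairwise nonproportional $(m,n)\in\OO_\Sigma^2$ that lie in every $W_v$ and for which the $L_i(m,n)$ generate distinct nonzero prime ideals of $\OO_\Sigma$.
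\end{prop}

For forms $X-e_iY$ with distinct algebraic integers $e_i\in K$, the existence of one such pair is \cite[Proposition~13.2]{Kai}. We quote it in the form and with the numbering used in \cite[\S2]{Zyw26}; note that a cone imposes a condition on $m/n$ only. Arbitrary forms are brought into this shape by a linear substitution and multiplication by constants, and both operations are invertible over $\OO_{\Sigma_0}$ when $\Sigma_0$ is large. One gets infinitely many pairs by repeatedly deleting from some $W_v$ the lines spanned by the pairs already found.

\subsection{Choice of primes} \label{SS:primes}

Fix a prime number $\ell>0$ that is unramified in $K$, and a prime $w$ of $K$ above it. Then $\ell$ is not a square in $K_w$. Choose a finite set of places $S\supseteq S_0\cup\Sigma_0$ so large that
\begin{itemize}
\item $S$ contains the primes dividing $2\ell$, and $\OO_S$ is a principal ideal domain;
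\item $a\in\OO_S[X,Y]$, and each of $b$ and $b'$ is an $S$-unit times a product of powers of the $L_i$;
\item $S$ contains the exceptional primes of Lemma~\ref{L:cones}(ii) for both curves.
\end{itemize}

Extend $u_0:=\ell$ to a basis $u_0,\dots,u_{s-1}$ of $\OO_S^\times/(\OO_S^\times)^2$. The field $K(\sqrt{u_0},\dots,\sqrt{u_{s-1}})$ has Galois group $\{\pm1\}^s$ over $K$. By the Chebotarev density theorem, there are distinct primes $\q_1,\dots,\q_s\notin S$ such that
\begin{equation} \label{E:symbols}
\legendre{u_i}{\q_j}=-1\iff i=j\qquad(0\leq i\leq s-1,\ \ 1\leq j\leq s).
\end{equation}
The two ranges are shifted on purpose: $u_0$ is a residue at every $\q_j$, and every $u_i$ is a residue at $\q_s$. The missing $\q_0$ and $u_s$ will come from the specialization. Put $Q:=\{\q_1,\dots,\q_s\}$ and $\Sigma:=S\cup Q$.

\subsection{A choice of elliptic curve}

Consider the following conditions on a pair $(m,n)$:
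\begin{enumerate}
\item[(1)] $(m,n)\in U_v$ for all $v\in S$, and $(m,n)\in U'_\q$ for all $\q\in Q$;
\item[(2)] $(\ell,m)_w=-1$, and $(\ell,m)_v=1$ for every other finite $v\in S$;
\item[(3)] $n$ is a nonsquare unit at every $\q\in Q$.
\end{enumerate}
They define an open set $W_v\subseteq K_v^2$ for each $v\in\Sigma$, which is a cone when $v$ is infinite. Each $W_v$ is nonempty. Indeed, $XY$ divides $bb'$, so a point of $U_v$ or $U'_v$ has nonzero coordinates, and by scaling we can give either coordinate any nonzero value we like.

Let $(m,n)$ be any of the infinitely many pairs that Proposition~\ref{P:Kai} now provides. Part (i) of Theorem~\ref{T:general} holds for it, and we must prove (ii). For $L\in\{L_1,\dots,L_N\}$, let $\p_L\notin\Sigma$ be the prime generated by $L(m,n)$ in $\OO_\Sigma$. In particular, $m$ generates $\p_X$ and $n$ generates $\p_Y$. Put
\[
S^+:=S\cup\{\p_Y\}\quad\text{and}\quad Q^+:=Q\cup\{\p_X\}.
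\]

\begin{lemma} \label{L:triangular}
The pair $(S^+,Q^+)$ is balanced.
\end{lemma}
\begin{proof}
Set $u_s:=n$ and $\q_0:=\p_X$. By (3), $n$ is an $S^+$-unit, and it has valuation $1$ at $\p_Y$. Hence $u_0,\dots,u_s$ is a basis of the $S^+$-units modulo squares. It suffices to show that the matrix $\big(\legendre{u_i}{\q_j}\big)_{0\leq i,j\leq s}$ has entries $1$ above the diagonal and $-1$ on the diagonal, for then (\ref{E:balanced}) is given by a unitriangular matrix over $\FF_2$.

By (\ref{E:symbols}), only the first and last diagonal entries are in question. The last is $\legendre{n}{\q_s}=-1$ by (3). For the first, apply reciprocity to $\ell$ and $m$. The symbol $(\ell,m)_v$ is trivial at the infinite places and at $Q$, where $\ell$ is a square. It is also trivial outside $\Sigma\cup\{\q_0\}$, where $2$, $\ell$ and $m$ are units. So (2) gives
\[
\legendre{u_0}{\q_0}=(\ell,m)_{\q_0}=(\ell,m)_w=-1. \qedhere
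\]
\end{proof}

\subsection{End of proof}

Write $E:=E_{m,n}$ and $E':=E'_{m,n}$. By Lemma~\ref{L:local}(i), a class in $\delta(E(K))$ has even valuation at every prime outside $S^+\cup Q^+$, except possibly at the $k-1$ primes $\p_L$ with $L\mid b$ and $L\neq X$. The class is a square at each place of $S$ by (1), and at $\p_Y$ by Lemma~\ref{L:cones}(ii). If its valuations at those $k-1$ primes are even, it is therefore trivial by Lemmas~\ref{L:triangular} and~\ref{L:squares}(ii). So these valuations embed $\delta(E(K))$ in $\FF_2^{k-1}$.

In the same way, a class in $\delta(E'(K))$ has even valuation at every prime outside $S^+\cup Q^+$, except possibly at the $k'-1$ primes $\p_L$ with $L\mid b'$ and $L\neq Y$, and it is a square at each prime of $Q^+$. By Lemma~\ref{L:squares}(i), $\delta(E'(K))$ embeds in $\FF_2^{k'-1}$. Now (\ref{E:rank}) gives
\[
\rank E(K)\leq(k-1)+(k'-1)-2=k+k'-4,
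\]
which proves Theorem~\ref{T:general}. \qed

\section{Proof of Theorem~\ref{T:main}} \label{S:proof of main}

\subsection{The families}

Given $r$, take $a$ and $b$ from the following table.\footnote{Up to a change of parameter, row $0$ is a constant quadratic twist of the rank $0$ family in \cite[\S6]{Zyw26}, and row $2$ is isogenous to the rank $2$ family there. Row $4$ has the same types of singular fibers as the rank $4$ family there. Row $3$ was found with Mestre's device of completing a polynomial to a square \cite{Mes91}.}
\[
\small
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
r & a & b & b'=a^2-4b & k,k'\\ \hline
0 & Y^2 & Y^3X & Y^3(Y-4X) & 2,2\\
1 & -2XY & Y^2(X-Y)(X+2Y) & -4Y^3(X-2Y) & 3,2\\
2 & -5XY & 4Y^2X(X+Y) & Y^2X(9X-16Y) & 3,3\\
3 & Y(64Y-42X) & YX^2(16X+105Y) & -64Y(X-Y)(X-4Y)(X-16Y) & 3,4\\
4 & -130XY & 9YX(X+16Y)(16X+25Y) & -64YX(X-9Y)(9X-25Y) & 4,4
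\end{array}
\]
In each row $k+k'-4=r$. The last displayed factor of $b$ is simple and does not divide $a$, and the same is true of $b'$. Thus (a) and (b) hold over every number field $K$.

Apply Theorem~\ref{T:general}, taking the $L_i$ to be the displayed linear factors and $S_0$ to consist of the infinite places and the primes dividing $6$. We obtain infinitely many pairwise nonproportional $(m,n)$ with $\rank E_{m,n}(K)\leq r$, for which the values $L(m,n)$ generate distinct primes $\p_L$ of $\OO_\Sigma$.

\subsection{The points}

If a divisor $f$ of $b$ satisfies $f+a+b/f=g^2$, then $(f,fg)$ is a point of $y^2=x^3+ax^2+bx$. The next table lists $k-2$ such pairs $(f,g)$ for $(a,b)$, and $k'-2$ for $(a',b')$. None is needed when $r=0$. Each entry is an identity between quadratic forms, checked by expanding.
\[
\small
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
r & f+a+b/f=g^2 & f+a'+b'/f=g^2\\ \hline
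1 & (Y(X-Y),\ Y) & \\ \hline
2 & (YX,\ 2Y) & (-YX,\ 4Y)\\ \hline
3 & (YX,\ 4X+8Y) & (-64Y(X-Y),\ X)\\
  & & (-16Y(X-4Y),\ 2X)\\ \hline
4 & (9YX,\ 4X+20Y) & (-64YX,\ 3X+15Y)\\
  & (9Y(X+16Y),\ 4X-12Y) & (-16Y(X-9Y),\ 6X+12Y)
\end{array}
\]

Hence $\delta(E_{m,n}(K))$ contains the classes of $b(m,n)$ and of the $k-2$ values $f(m,n)$. We claim that these $k-1$ classes are independent. Each $f$ is an $S_0$-unit times $YL$, where the linear factors $L$ differ from one another, from $Y$, and from the last factor of $b$. Suppose that a product of some of our $k-1$ elements is a square. The valuation at the prime belonging to the last factor of $b$ shows that $b(m,n)$ does not occur in it. The valuations at the primes $\p_L$ then show that no $f(m,n)$ occurs. This proves the claim, so $\dim\delta(E_{m,n}(K))\geq k-1$.

The same argument with the last column gives $\dim\delta(E'_{m,n}(K))\geq k'-1$. By (\ref{E:rank}), the rank of $E_{m,n}(K)$ is at least $k+k'-4=r$, and so it equals $r$.

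\subsection{End of proof}

The $j$-invariant of $E_{m,n}$ is the value at $(m:n)$ of the rational function
\[
\frac{256\,(a^2-3b)^3}{b^2b'}
\]
on $\PP^1_K$. This function has a pole at the zero of the last factor of $b$. It is therefore nonconstant and takes each value only finitely often. So our curves of rank $r$ have infinitely many $j$-invariants, and Theorem~\ref{T:main} follows. \qed

\begin{thebibliography}{Zyw25b}

\bibitem[AW26]{AW26}
N.~Achenjang and K.~Woo, \emph{Prime values of linear forms and a quadratic form: one proof and two arithmetic applications}, arXiv:2611.16062.

\bibitem[Cas65]{Cas65}
J.~W.~S. Cassels, \emph{Arithmetic on curves of genus 1. VIII. On conjectures of Birch and Swinnerton-Dyer}, J. Reine Angew. Math. \textbf{217} (1965), 180--199.

\bibitem[DD15]{DD15}
T.~Dokchitser and V.~Dokchitser, \emph{Local invariants of isogenous elliptic curves}, Trans. Amer. Math. Soc. \textbf{367} (2015), 4339--4358.

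\bibitem[Kai23]{Kai}
W.~Kai, \emph{Linear patterns of prime elements in number fields}, arXiv:2306.16983.

\bibitem[KP24]{KP24}
P.~Koymans and C.~Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, preprint, 2024.

\bibitem[KP25]{KP25}
P.~Koymans and C.~Pagano, \emph{Elliptic curves of rank one over every number field}, preprint, 2025.

\bibitem[MR10]{MR10}
B.~Mazur and K.~Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. \textbf{181} (2010), 541--575.

\bibitem[Mes91]{Mes91}
J.-F. Mestre, \emph{Courbes elliptiques de rang $\geq 11$ sur $\QQ(t)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{313} (1991), 139--142.

\bibitem[Neu99]{Neu99}
J.~Neukirch, \emph{Algebraic number theory}, Grundlehren Math. Wiss. 322, Springer, 1999.

\bibitem[Sav26]{Sav26}
B.~Savoie, \emph{Infinitely many elliptic curves over $\QQ(i)$ of exact ranks $4$ and $6$ with $j$-invariant $1728$}, arXiv:2608.13202.

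\bibitem[Sil83]{Sil83}
J.~H. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. \textbf{342} (1983), 197--211.

\bibitem[Sil09]{Sil09}
J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.

\bibitem[Tat67]{Tat67}
J.~Tate, \emph{Global class field theory}, in Algebraic Number Theory (J.~W.~S. Cassels and A.~Fr\"ohlich, eds.), Academic Press, 1967, 162--203.

\bibitem[Zyw25a]{Zyw25a}
D.~Zywina, \emph{There are infinitely many elliptic curves over the rationals of rank $2$}, preprint, 2025.

\bibitem[Zyw25b]{Zyw25b}
D.~Zywina, \emph{Rank one elliptic curves and rank stability}, arXiv:2505.16960.

\bibitem[Zyw26]{Zyw26}
D.~Zywina, \emph{On the infinitude of elliptic curves over a number field with prescribed small rank}, arXiv:2602.10865.

\end{thebibliography}

\end{document}
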